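\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sk}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal aperiodic subshifts on hyperbolic groups]
{Minimal strongly aperiodic subshifts of finite type on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every one-ended hyperbolic group has a subshift of finite type
on which it acts both freely and minimally. Consequently, a hyperbolic group
has such a subshift exactly when it has at most one end. Without minimality,
this is a theorem of Cohen, Goodman-Strauss and Rieck. Our subshift runs a
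minimal Turing machine, one step per horosphere, and stores its tape as
nested words written along self-similar paths.
\end{abstract}

\maketitle

\section{Introduction}

A {\em subshift of finite type} on a group consists of all labellings of the
group that obey a finite list of local rules. It is {\em strongly aperiodic}
if none of these labellings has a symmetry. Since Berger's example on $\Z^2$
\cite{Berger}, such subshifts have been found on many groups; see
\cite{ABH,CGR} for an account.

The best-known aperiodic rules, such as those of Penrose, do more than destroy
symmetry. Every finite pattern that appears in one legal tiling appears in
all of them, so the rules single out one tiling up to local isomorphism. In
dynamical terms, the system is {\em minimal}. Every subshift contains a
minimal one, but that smaller subshift need not be of finite type.
Minimal strongly aperiodic subshifts of finite type therefore call for
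separate constructions. They are known, for instance, on $\Z^2$ (see
\cite{DR}), on the Baumslag--Solitar groups $BS(1,n)$ \cite{AS}, and on
$F_n\times\Z$ and the other non-cyclic unimodular generalized
Baumslag--Solitar groups \cite{ABH}.

On hyperbolic groups, Gromov \cite{Gromov} and Coornaert and Papadopoulos
\cite{CP} used horofunctions to build subshifts of finite type that code the
boundary. These contain configurations with infinite stabilizers. Strongly
aperiodic subshifts of finite type were obtained by Cohen and Goodman-Strauss
\cite{CG} on surface groups, and by Cohen, Goodman-Strauss and Rieck
\cite{CGR} on all one-ended hyperbolic groups. The latter construction puts a
population on each horosphere and matches it with the next generation by
Hall's theorem. It involves many arbitrary choices, and it does not address
minimality. To our knowledge, whether a minimal example exists has remained
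open for every one-ended hyperbolic group, surface groups included.

We answer this question for all hyperbolic groups. We first draw paths in the
horospheres, and refine them from one horosphere to the next by a
substitution. On these paths we simulate the two stacks of a minimal Turing
machine due to Cassaigne, Ollinger and Torres-Avil\'es \cite{COT}. The only
information that is not then forced concerns symbols pushed infinitely long
ago. The stack is encoded so that whatever the rules permit such symbols to do
is also done by ordinary symbols in every configuration.

Several ingredients come from earlier work. The use of the cut point theorem
to synchronize a horosphere is from \cite{CGR}. Kari \cite{Kari} and Bartholdi
\cite{Bartholdi} also run a machine one step per horosphere, but encode its
tape by averages. Goodman-Strauss \cite{GS} obtained aperiodicity in the
hyperbolic plane from a hierarchy. Planting all locally allowed patterns in
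order to obtain minimality is an idea of Durand and Romashchenko \cite{DR}.

\section{Preliminaries}

Let $G$ be a group with a finite symmetric generating set $S$ and word metric
$d$. We call its elements {\em vertices}, and write $B_r(v)$ for closed balls.
For a finite alphabet $\mathcal A$, the group acts on the {\em configurations}
$x\in\mathcal A^G$ by $(gx)(u)=x(g^{-1}u)$. A {\em subshift} is a non-empty
closed invariant set of configurations. If the alphabet is a product, the
coordinates of a configuration are its {\em layers}.

A {\em pattern} is a restriction $x|_F$ to a finite set. We say that $g$
{\em carries} $x|_F$ to $\wt x$ if $\wt x(gu)=x(u)$ for all $u\in F$; the
pattern then {\em occurs} in $\wt x$.

\begin{defi}
A subshift $X$ is of {\em finite type} (an {\em SFT}) if, for some $r$, it
contains every configuration all of whose patterns on $r$-balls occur in $X$.
It is {\em minimal} if every pattern occurring in $X$ occurs in every
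$x\in X$. It is {\em strongly aperiodic} if $G$ acts freely on it.
\end{defi}

In a minimal subshift, each pattern that occurs does so within a bounded
distance of every vertex, by compactness.

Data attached to the vertices of configurations are {\em locally derivable}
if, for some $r$, the data at $u$ depend only on $(u^{-1}x)|_{B_r(1)}$. Here
another vertex $v$ is recorded by its relative position $u^{-1}v$. Whenever we
choose among finitely many nearby objects, we use a fixed rule phrased in
relative positions. Such choices are locally derivable.

\medskip

\noindent{\bf Height functions.}
From now on, except in Theorem~\ref{thm-char}, $G$ is a one-ended hyperbolic
group. We write $(u|v)_w=\frac12\bigl(d(w,u)+d(w,v)-d(u,v)\bigr)$, and fix an
integer $\delta\ge1$ such that
\begin{equation}\label{four}
(u|x)_w\ge\min\{(u|v)_w,(v|x)_w\}-\delta\qquad\text{for all }u,v,x,w\in G.
\end{equation}
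See \cite[Ch.\,III.H]{BH} for the basic facts about hyperbolic spaces.

A {\em height function} $h:G\to\Z$ is a pointwise limit of functions
$d(o_n,\cdot)-a_n$ with $o_n\to\infty$ and $a_n\in\Z$. In an argument involving
finitely many vertices we may assume that $h-d(o,\cdot)$ is constant on them,
for a distant vertex $o$. The derivatives
$$
dh(u)=\bigl(h(us)-h(u)\bigr)_{s\in S}
$$
of all height functions form a subshift $\Omega$, and $dh$ determines $h$ up
to an additive constant. The sets $\{h=n\}$ are the {\em levels}, or
horospheres. We regard $h$ as time, and speak of earlier and later levels.
Each $u$ has a neighbour in the preceding level; choose one and call it $p(u)$.
Put
$$
\beta(v,u)=d(v,u)+h(v)-h(u),\qquad C_c(v)=\{u:\ \beta(v,u)\le c\}.
$$
We call $C_c(v)$ a {\em cone}. Note that $\beta(v,u)=2(u|o)_v$, that
$0\le\beta\le2d$, and that $\beta(p^ku,u)=0$. Also,
$\beta(v,x)\le\beta(v,u)+\beta(u,x)$, with equality if $u$ lies on a geodesic
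from $v$ to $x$.

\begin{lemma}\label{lem-cone}
{\bf (i)} If $h(u)\ge h(v)$, then
$\beta(v,u)\le\beta(v,x)+\beta(u,x)+2\delta$.

{\bf (ii)} If $2(h(u)-h(v))>\beta(u,x)+2\delta$, then
$\beta(v,x)\le\beta(v,u)+2\delta$.

{\bf (iii)} Let $h(v)=h(w)$, $u\in C_c(v)$ and $u'\in C_c(w)$. If
$h(u)-h(v)>d(u,u')+\delta$, then $d(v,w)\le2c+4\delta$.

{\bf (iv)} For every $r$ there is $c(r)$ such that $\beta(u_0,u_k)\le c(r)$
whenever $d(u_i,u_{i+1})\le r$ and $h(u_i)<h(u_{i+1})$ for $0\le i<k$.
\end{lemma}

\begin{proof}
Put
$$
\pi=2(u|x)_v=\beta(v,u)+\beta(v,x)-\beta(u,x)+2(h(u)-h(v)).
$$
By \eqref{four} we have $\beta(v,x)\ge\min\{\pi,\beta(v,u)\}-2\delta$, which
gives (i). Likewise $\beta(v,u)\ge\min\{\pi,\beta(v,x)\}-2\delta$, which gives
(ii). In (iii), part (ii) yields $\beta(v,u')\le c+2\delta$, and then (i)
bounds $d(v,w)=\beta(v,w)$.

In (iv) the sequence is a quasi-geodesic. By the Morse lemma,
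$h\ge h(u_0)-M$ on a geodesic from $u_0$ to $u_k$, for an integer $M=M(r)$.
Put $j=M+2\delta+1$. We may assume $d(u_0,u_k)\ge j$; let $w$ be the vertex of
the geodesic at distance $j$ from $u_0$. Then $\beta(w,u_0)>2\delta$ and
$(u_0|u_k)_w=0$, so $\beta(w,u_k)\le2\delta$ by \eqref{four}. Hence
$\beta(u_0,u_k)\le2j+2\delta$.
\end{proof}

The next theorem combines \cite[Sect.\,3]{BM} with the absence of cut points
in $\partial G$ \cite{Bowditch,Swarup}; see also \cite{HR}.

\begin{theorem}[Bestvina--Mess, Bowditch, Swarup]\label{thm-bm}
There is an integer $C$ with the following properties, for every $o\in G$.
Every vertex is within $C$ of a geodesic ray from $o$. For every $M$ there is
$L$ such that any $u,v$ with $d(o,u)=d(o,v)=n$ and $d(u,v)\le M$ are joined by
an edge path of length at most $L$ on which $d(o,\cdot)\ge n-C$.
\end{theorem}

\begin{lemma}\label{lem-level}
There is $c_0$ such that the following hold for all height functions.

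{\bf (i)} Every vertex is within $c_0$ of the next level.

{\bf (ii)} For every $M$ there is $L$ such that two vertices of a level at
distance at most $M$ are joined, within that level, by a chain of at most $L$
jumps of length at most $c_0$.

{\bf (iii)} Every level is infinite.
\end{lemma}

\begin{proof}
Part (i) holds with the constant $2C+1$, by the first assertion of
Theorem~\ref{thm-bm}. For (ii), let the level be $\{h=n\}$ and take a path as
in the second assertion. Move each of its vertices to level $n-C$ by iterating
$p$. By Lemma~\ref{lem-cone}(i), adjacent vertices end up at distance at most
$2\delta+2$. Now move them back to level $n$ by applying (i) $C$ times. The
jumps of the resulting chain, and the displacements of the two endpoints, are
bounded independently of $M$. Finally, a level separates the infinite sets
$\{h<n\}$ and $\{h>n\}$, and $G$ has one end.
\end{proof}

\noindent{\bf Turing machines.}
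Consider a machine with a finite state set $Q$, a finite tape alphabet $A$,
and no halting state. In each step it overwrites the scanned symbol, changes
its state, and moves one cell to the left or right. Keeping the head at the
origin, we obtain a continuous self-map of $Q\times A^{\Z}$.

\begin{theorem}[Cassaigne--Ollinger--Torres-Avil\'es \cite{COT}]\label{thm-smart}
There is a machine with $|Q|=4$ and $|A|=3$ for which this map is a
homeomorphism with all forward orbits dense.
\end{theorem}

\section{New results}

\begin{theorem}\label{thm-main}
Every one-ended hyperbolic group admits a minimal strongly aperiodic subshift
of finite type.
\end{theorem}

In other words, the Cayley graph has a repetitive labelling $x$ with perfect
matching rules: every labelling that looks like $x$ on balls of a certain
radius has exactly the same patterns as $x$, and has no symmetry. Torsion is
allowed, and stabilizers are trivial rather than merely finite. The theorem
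covers the fundamental groups of all closed negatively curved manifolds of
dimension at least two. It also yields a complete classification.

\begin{theorem}\label{thm-char}
A hyperbolic group admits a minimal strongly aperiodic subshift of finite type
if and only if it has at most one end.
\end{theorem}

Indeed, on a finite group one can take the orbit of the labelling $x(u)=u$.
A finitely generated group with at least two ends has no strongly aperiodic
SFT, by a theorem of Cohen \cite{Cohen}. The remaining case is
Theorem~\ref{thm-main}.

\medskip

\noindent{\bf Remark.}
Minimality alone is not hard to achieve: by Lemmas~\ref{lem-omega} and
\ref{lem-sft} below, every subshift of $\Omega$ is of finite type. The
difficulty is to keep it while removing the stabilizers.

\section{Proof of Theorem~\ref{thm-main}}

The geometry of the group enters through a single proposition, which provides
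a system of self-similar paths. The rest of the argument is combinatorial.

\subsection{Reduction}
We shall use subshifts that have $dh$ as a layer, and whose configurations
carry the following locally derivable structure.

The levels in one residue class modulo an integer $K$ are called {\em rows};
we number them by consecutive integers. Each row contains a non-empty set of
vertices called {\em links}, partitioned into oriented paths, finite or
infinite, called {\em cables}. Each link has a {\em type}, taken from a finite
set, and a list of {\em children}, which are links of the next row. No link
has two parents. A link is at bounded distance from its children and from its
neighbours in the cable.

A link is an {\em end} if it lacks a predecessor or a successor in its cable.
It is {\em ancient} if it has ancestors in all earlier rows.

\begin{prop}\label{prop-reduce}
For every $\ell\ge2$ there is an SFT $Z$ with this structure such that:

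\smallskip
{\rm (Z1)} No $g\ne1$ fixes a configuration of $Z$ and preserves its height
function.

\smallskip
{\rm (Z2)} Let $z,\wt z\in Z$, let $v$ lie in a row of $z$, and let $F$ be
finite. For every row $H$ of $\wt z$, some $g$ with $gv\in H$ carries $z|_F$
to $\wt z$.

\smallskip
{\rm (Z3)} The children of the successive links of a cable, listed in order,
form a cable. Any cable not obtained in this way is finite, and its links have
no parents.

\smallskip
{\rm (Z4)} The types are partitioned into {\em classes}, and a child is in the
class of its parent. The list of children of any link can be cut into $\ell$
consecutive pieces, each containing all the types of that class.

\smallskip
{\rm (Z5)} Let $z\in Z$ and let $F$ be finite. Every sufficiently early row
contains a set $J$ of at most two ancient links from which all ancient links
in $F$ descend. If $|J|=2$, each link of $J$ is a first or last child.
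Moreover, one of the following holds.
\begin{itemize}
\item[(a)] All links of $J$, if there are any, are ends.
\item[(b)] No link of $J$ is an end, and $J$ consists of a link $e$, possibly
together with its successor. Let $\wt e$ be any link of the same type as $e$,
in any $\wt z\in Z$, such that neither $\wt e$ nor (if $|J|=2$) its successor
is an end. Then $g=\wt e\,e^{-1}$ carries $z|_F$ to $\wt z$. It maps $J$ and
its descendants onto $gJ$ and its descendants, preserving order, parenthood,
and the types of the proper descendants.
\end{itemize}
\end{prop}

We prove this in Section~\ref{sec-geom}. The value of $\ell$ is chosen in
\S\ref{sub-blocks}.

\subsection{The machine as a pair of stacks}
Fix the machine of Theorem~\ref{thm-smart}. Regard the parts of the tape to
the left and right of the head as two stacks. Each step pushes the written
symbol on one stack and pops the next scanned symbol from the other. We record
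a {\em step} as a triple: the state, the scanned symbol, and the next scanned
symbol. In a sequence of steps, the pushes and pops on each stack are
{\em matched} like parentheses; some may be unmatched.

Let $Y$ be the set of two-sided sequences of steps in which every finite block
is performed by the machine from some configuration. Thus $y\in Y$ if and only
if each step starts with the state and scanned symbol left by the previous
one, and each matched pop returns the symbol that was pushed.

\begin{lemma}\label{lem-tm}
{\bf (i)} The $\Z$-subshift $Y$ is minimal and has no periodic points.

{\bf (ii)} For $y\in Y$ and $n\in\Z$, there are arbitrarily early steps whose
push is not matched by any of the steps up to and including $n$.

{\bf (iii)} Let $w$ be a word of $Y$, let $k\ge1$, and fix a stack. Every
$y\in Y$ contains an occurrence of $w$ preceded by at least $k$ pushes on that
stack that are still unmatched when $w$ begins.
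\end{lemma}

\begin{proof}
(i) A word of $Y$ is performed by a non-empty open set of configurations, and
every orbit enters this set within a bounded time. So $Y$ is minimal. The
machine has no periodic orbit, so the time that the head can spend in an
interval of given length is bounded. Hence every word can be prolonged until
the head reaches a new cell, whose content is arbitrary. Thus $Y$ is infinite,
and being minimal it has no periodic points.

(ii) By the bound just mentioned, the past positions of the head are
unbounded. So at arbitrarily early times it stands strictly to the right, or
strictly to the left, of all its later positions up to the end of step $n$.
The step made at such a time is as required.

(iii) The net displacement of the head along words of $Y$ is unbounded in each
direction. Suppose, say, that the head is never more than $b$ cells to the left
of an earlier position, and start it on a constant tape. At any time, its
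future steps are then determined by the state and the $2b+1$ cells around it.
So they are eventually periodic, contrary to (i).

Now choose $N$ such that $w$ begins within $N$ steps of any time. Find in $y$ a
word along which the given stack gains $N+k$ symbols, and take the next
occurrence of $w$.
\end{proof}

\subsection{Blocks and slots}\label{sub-blocks}
Let $\Sigma=A\cup\{\#\}$. For $a\in A$, call a word of length three over
$\Sigma$ {\em $a$-admissible} unless it is $\#m\#$ with $m\in\Sigma$, or $bbb$
with $b\in A\setminus\{a\}$. If $t_1,\dots,t_r$ are the $a$-admissible words,
put
$$
W_a=\#\,aa\,t_1\,aa\,t_2\cdots aa\,t_r\,aa\,\#.
$$
Every factor of length three other than the displayed $t_i$ begins or ends
with $a$, and so is admissible. This gives two properties.

\smallskip
(W1) The factors of $W_a$ of length three are exactly the $a$-admissible
words. In particular, $aaa$ and all words of length two occur in $W_a$.

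\smallskip
(W2) Concatenate words $W_a\,m\,W_a$, where each $m$ is a letter or is empty,
and append $\#$ at any finite end. Apart from the appended letters, those with
$\#$ on both sides are exactly the letters $m$. There is no factor $bbb$ with
$b\in A\setminus\{a\}$.

\smallskip
All the $W_a$ have the same length $L_0$. Take $Z$ from
Proposition~\ref{prop-reduce} with $\ell=8L_0+7$, and fix one
{\em distinguished type} in each class. Cut the children of a link into pieces
as in (Z4). In each of the pieces numbered $2,4,\dots,8L_0+4$, select a child
of the distinguished type and call it a {\em slot}. These choices are to depend
only on the list of types of the children.

Assign the first $2L_0+1$ slots to the left stack and the other $2L_0+1$ to the
right stack. The middle one of the slots of stack $i$ is the {\em $i$-heir}.
Taking $i$-heirs repeatedly defines the $i$-heir of a link in any later row.
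The construction ensures:

\smallskip
(S) No slot is a first or last child, and no two slots are consecutive. For
each type of the class there is a child of that type such that neither it nor
its successor is a slot, a first child or a last child.

\subsection{The subshift}
We add further layers to $z\in Z$. Every vertex of a row carries a step of the
machine. Every link $e$ carries two {\em signals} $\lambda(e),\rho(e)\in\Sigma$.
For each stack $i$, it may also carry an {\em $i$-mark} $m_i(e)\in\Sigma$; we
regard $m_i(e)$ as the empty word if there is none. The first rule is:

\smallskip
(R1) Vertices of a row at distance at most $c_0$ carry the same step. The step
at $u$ starts with the state and scanned symbol left by the step at $p^K(u)$.

\smallskip
By Lemma~\ref{lem-level}(ii), all of row $n$ carries a single step $y_n$.
Suppose that $y_n$ pops $a$ from stack $i$ and pushes $a'$ on stack $j$. For
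each link $e$ of row $n$ we require:

\smallskip
(R2) If $e'$ is the successor of $e$, then $\lambda(e')=m_i(e)$ if $e$ has an
$i$-mark, and $\lambda(e')=\lambda(e)$ otherwise. Symmetrically,
$\rho(e)=m_i(e')$ if $e'$ has an $i$-mark, and $\rho(e)=\rho(e')$ otherwise. If
$e$ is an end, then $\lambda(e)=\rho(e)=\#$.

\smallskip
(R3) If $e$ has an $i$-mark, then $\lambda(e)\,m_i(e)\,\rho(e)\ne bbb$ for all
$b\in A\setminus\{a\}$.

\smallskip
(R4) The $j$-heir of $e$ inherits $m_j(e)$, and the other $j$-slots receive the
letters of $W_{a'}W_{a'}$, in order, as $j$-marks. The $i$-heir inherits
$m_i(e)$ if $\lambda(e)=\rho(e)=\#$. The children of $e$ have no other marks,
and links without parents have no marks.

\smallskip
So the signals report the nearest $i$-marks on either side, and a pop erases
every $i$-mark that does not stand between two letters $\#$. Only slots are
ever marked. In particular, a link has at most one mark, and ends have none.

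Let $X$ be the set of configurations obeying (R1)--(R4). These rules are local,
and $Z$ is of finite type.

\begin{lemma}\label{lem-match}
Let $x\in X$. Suppose that step $s$ pushes $a$ on stack $i$, and is matched by
the pop at step $n$.

{\bf (i)} The $i$-marks of row $n$ are those of row $s+1$, moved to their
$i$-heirs. In particular, on the descendants of a link $f$ of row $s$ they
spell $W_a\,m_i(f)\,W_a$.

{\bf (ii)} The signals on these descendants in row $n$ are the nearest letters
of this word to the left and right, with $\#$ where there is none.

{\bf (iii)} The $i$-marks of row $n+1$ are those of row $s$, moved to their
$i$-heirs.

{\bf (iv)} Step $n$ pops the symbol $a$.
\end{lemma}

\begin{proof}
We use induction on $n-s$. Every step pushes or pops stack $i$. So the steps
strictly between $s$ and $n$ split into consecutive intervals, each running
from a push to its matching pop. Part (iii) for these intervals, together with
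(R4), gives (i).

By (Z3), in each cable of row $n$ either all links have ancestors in row $s$ or
none do. In the second case the cable has no $i$-marks. In the first, its
$i$-marks form a concatenation as in (W2). Each $W_a$ begins and ends with
$\#$, so (R2) gives (ii). Now (W2) and (R4) give (iii). Row $s$ contains a
link, so $aaa$ appears in row $n$, and (R3) gives (iv).
\end{proof}

\begin{prop}\label{prop-free}
The set $X$ is a strongly aperiodic SFT.
\end{prop}

\begin{proof}
To see that $X$ is non-empty, take $z\in Z$ and $y\in Y$, and write $y_n$ on
row $n$. Put no marks on row $-N$. Define the later rows inductively: each
signal is the nearest mark of the popped stack on the relevant side, or $\#$ if
there is none, and the marks of the next row are given by (R4).

The induction in Lemma~\ref{lem-match} applies to these rows. At a pop matched
by a push at time $-N$ or later, each cable therefore has no marks of the
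popped stack or carries a concatenation as in (W2). Hence (R2), including its
condition at ends, and (R3) hold. At any other pop there are no marks of that
stack, and the rules hold trivially. A limit point as $N\to\infty$ lies in $X$.

For any $x\in X$, rule (R1) and Lemma~\ref{lem-match}(iv) show that
$(y_n)\in Y$. If $g$ fixes $x$, it changes $h$ by a constant and shifts the
rows by a period of $y$. By Lemma~\ref{lem-tm}(i) the constant is zero, so
$g=1$ by (Z1).
\end{proof}

\subsection{Minimality}

\begin{prop}\label{prop-min}
The subshift $X$ is minimal.
\end{prop}

\begin{proof}
Let $x,\wt x\in X$ lie over $z,\wt z\in Z$, with step sequences $y,\wt y$. Let
$F$ be finite. We must carry $x|_F$ to $\wt x$. We refer to marks and signals
together as the {\em decoration}.

\smallskip
{\em Links that are not ancient.}
By (Z3), such a link lies in a finite cable descending from a cable without
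parents. The latter has no marks, and in a finite cable (R2) determines the
signals from the marks. So the decoration of the link depends only on finite
parts of $z$ and $y$. We can therefore choose a finite set $F'\supset F$ with
this property: if $g$ carries $z|_{F'}$ to $\wt z$ and matches the steps on the
rows that meet $F'$, then it carries $x|_F$ to $\wt x$, except possibly for the
decoration of ancient links.

\smallskip
{\em The data that determine the ancient links.}
Choose rows $t<n$ such that $F'$ lies strictly between them and (Z5) holds for
$F'$ in row $t$, with a set $J$. By Lemma~\ref{lem-tm}(ii), we may assume that
the push at step $t-1$ is not matched by any step up to $n$. Let $j$ be the
stack of this push, and let $i$ be the other stack. Put $D_t=J$, and let $D_r$
be the set of descendants of $J$ in row $r$, for $t<r\le n$.

Call a pop among the steps $t,\dots,n$ {\em deep} if it is not matched by one
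of these steps. By the choice of $t$, all deep pops are on stack $i$. Let them
occur at the times $r_1<\dots<r_k$, where $k\ge0$.

At a pop that is not deep, Lemma~\ref{lem-match}(ii) determines the signals on
$D_r$ from the marks on an earlier $D_s$. By (R4) and induction on $r$, the
decoration of $D_t,\dots,D_n$ is thus determined by their order, parenthood and
slots, by the steps $y_t,\dots,y_n$, and by
\begin{equation}\label{data}
\text{the marks on $J$, and the signals on $D_{r_1},\dots,D_{r_k}$.}
\end{equation}
By Lemma~\ref{lem-match}(iii), any $i$-mark on $D_{r_l}$ is inherited from $J$.
All of this also holds in any other configuration with the steps
$y_t,\dots,y_n$.

\smallskip
{\em Case} (a) {\em of} (Z5).
The links of $J$ are ends, so they are unmarked. The descendants of each of
them in row $r_l$ form an interval of a cable that contains an end and has no
$i$-marks. All their signals are therefore $\#$. So the data \eqref{data} are
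forced.

Find the word $y_t\cdots y_n$ in $\wt y$. By (Z2), some $g$ maps row $t$ to the
row where this word begins, and carries to $\wt z$ the pattern of $z$ on a
large neighbourhood of $F'\cup D_t\cup\dots\cup D_n$. The links of $gJ$ are
again ends, so their data \eqref{data} are the same. Hence $g$ carries $x|_F$
to $\wt x$.

\smallskip
{\em Case} (b) {\em of} (Z5).
Let $e$ be the first link of $J$. If $J$ carries a mark, then $J=\{e\}$ by (Z5)
and (S), and $e$ has the distinguished type of its class.

If $e$ has no $i$-mark, put $\mu=0$. If it has an $i$-mark $m$, let $r_\mu$ be
the deep pop that erases this mark, with $\mu=k+1$ if none does. Let $a_l$ be
the symbol popped at step $r_l$. For $1\le l\le k$, the signals on $D_{r_l}$
are as follows.
\begin{itemize}
\item If $l<\mu$, the marked link has the signals $(\#,\#)$.
\item If $l=\mu$, the marked link has signals $(\lambda_l,\rho_l)$ such that
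$\lambda_l\,m\,\rho_l$ is $a_l$-admissible, by (R3) and because the mark is
erased.
\item If $l>\mu$, there is no $i$-mark, and all links have the same signals
$(\lambda_l,\rho_l)$.
\end{itemize}
In the first two cases, (R2) determines the signals on the rest of $D_{r_l}$.

Apply Lemma~\ref{lem-tm}(iii) to the word $y_{t-1}\cdots y_n$, stack $i$, and
the number $k+2$. Renumber the rows of $\wt x$ so that the resulting occurrence
occupies the steps $t-1,\dots,n$. Step $t-1$ pops stack $i$, so at least $k+1$
pushes on this stack are unmatched when step $t$ begins. Let the latest of them
occur at the times
$$
s_{k+1}<s_k<\dots<s_1<t-1.
$$
For $l\le k$, the push at $s_l$ is matched by the pop at $r_l$, and so it
pushes $a_l$.

We choose links $f_r$ in the rows $s_{k+1}\le r\le t$ of $\wt x$, each a child
of the previous one. By (Z2), we can take the first of them to have the type of
$e$. Then all of them are in the class of $e$. The choices below are possible
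by (W1) and (S).
\begin{itemize}
\item If $r=s_l$ with $\mu<l\le k$, let $f_{r+1}$ lie strictly between two
successive $i$-slots that receive the letters $\lambda_l,\rho_l$ in a copy of
$W_{a_l}$.
\item If $\mu\ge1$ and $r=s_\mu$, let $f_{r+1}$ be an $i$-slot that receives the
letter $m$ in a copy of the new block. If $\mu\le k$, take the middle letter of
a factor $\lambda_\mu\,m\,\rho_\mu$. From then on, take $i$-heirs until row $t$.
\item If $\mu=0$, choose $f_t$ as follows, recalling that step $t-1$ pushes on
stack $j$. If $e$ has a $j$-mark, let $f_t$ be a $j$-slot that receives the same
letter in the new block. If $e$ is unmarked, let $f_t$ be a child of the type
of $e$ as in (S).
\end{itemize}
All other choices are arbitrary.

In every case $f_t$ has the type of $e$, and is not an end. It also has the
same mark as $e$, or none; for $\mu\ge1$ this follows from (R4) and
Lemma~\ref{lem-match}(iii). If $|J|=2$, the successor of $f_t$ is unmarked and
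is not an end. So (Z5)(b) applies to $g=f_te^{-1}$, and $g$ preserves the slots
among the descendants of $J$.

It remains to compare the signals on $gD_{r_l}$ with those on $D_{r_l}$. Apply
Lemma~\ref{lem-match} to the steps $s_l$ and $r_l$ of $\wt x$. For $l>\mu$, the
set $gD_{r_l}$ descends from $f_{s_l+1}$. It therefore lies between two
successive $i$-marks $\lambda_l$ and $\rho_l$, and these are its signals. For
$l=\mu$, its marked link stands between $\lambda_\mu$ and $\rho_\mu$. For
$l<\mu$, its marked link is the middle letter of $W_{a_l}\,m\,W_{a_l}$, and has
the signals $(\#,\#)$. Thus $g$ preserves the data \eqref{data}, and it carries
$x|_F$ to $\wt x$.
\end{proof}

Propositions~\ref{prop-free} and \ref{prop-min} give Theorem~\ref{thm-main},
once Proposition~\ref{prop-reduce} is proved.

\section{Proof of Proposition~\ref{prop-reduce}}\label{sec-geom}

All subshifts in this section have $dh\in\Omega$ as a layer. We build $Z$ one
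layer at a time, staying within a class in which finite type is automatic.

\subsection{Hereditary subshifts}

\begin{defi}
A subshift is {\em hereditary} if for every $c$ there is $R=R(c)$ such that any
two of its configurations that agree on $B_R(v)$ also agree on the cone
$C_c(v)$ of the first one.
\end{defi}

A cone contains the geodesics from $v$ to its points. So in this situation the
two height functions agree on the cone, up to a constant, and by symmetry the
two cones coincide. Any subshift of a hereditary subshift is hereditary. The
first lemma is Cannon's argument for the finiteness of cone types
\cite{Cannon}.

\begin{lemma}\label{lem-omega}
The subshift $\Omega$ is hereditary.
\end{lemma}

\begin{proof}
Fix $c$. A geodesic from $x$ to $o$ passes within $(x|o)_v+O(\delta)$ of $v$.
So there is $R$ such that, for every height function,
\begin{equation}\label{minf}
h(x)=\min_{w\in B_R(v)}\bigl(h(w)+d(w,x)\bigr)
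\qquad\text{for all }x\in C_{c+2}(v).
\end{equation}
Let $h=h'$ on $B_R(v)$, and let $x\ne v$ lie in the cone $C_c(v)$ of $h$. By
induction on $d(v,x)$, the functions agree at the vertex preceding $x$ on a
geodesic from $v$. Then $x$ lies in $C_{c+2}(v)$ for both of them, and
\eqref{minf} gives $h(x)=h'(x)$. To obtain agreement of $dh$ on $C_c(v)$, apply
this with $c+2$ in place of $c$.
\end{proof}

\begin{lemma}\label{lem-layer}
Let $Z$ be hereditary, and let $Z'$ be a subshift of pairs $(z,w)$ with
$z\in Z$. Suppose that, for some $r$, the symbol $w(u)$ is determined by
$z|_{B_r(u)}$ and by the values of $w$ at the vertices of $B_r(u)$ earlier than
$u$. Then $Z'$ is hereditary.
\end{lemma}

\begin{proof}
Fix $c$ and $v$. Let $U$ be the set of $u$ with $h(u)\ge h(v)$ from which a
chain as in Lemma~\ref{lem-cone}(iv), possibly trivial, leads to $C_c(v)$. By
parts (i) and (iv) of that lemma, $U\subset C_{c'}(v)$ with
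$c'=c+c(r)+2\delta$. Take $R\ge c'+2r$ so large that $z|_{B_R(v)}$ determines
$z$ on $C_{c'+2r}(v)$. This cone contains $B_r(u)$ for every $u\in U$.

A vertex of $B_r(u)$ earlier than $u$ either belongs to $U$ or is earlier than
$v$. In the latter case it lies in $B_R(v)$, as do all vertices of
$C_{c'+2r}(v)$ earlier than $v$. By induction on $h$, the pattern on $B_R(v)$
determines $w$ on $U$. Finally, $C_c(v)\subset U\cup B_R(v)$.
\end{proof}

\begin{lemma}\label{lem-sft}
Every hereditary subshift $Z$ is of finite type.
\end{lemma}

\begin{proof}
Put $R=R(2\delta)$ and $j=2\delta+1$, and let $r\ge R+j+1$. Suppose that all
patterns of a configuration $z$ on $r$-balls occur in $Z$. By induction, it
suffices to show that its pattern on any ball $B_{r+1}(u)$ occurs in $Z$.

The vertex $v=p^j(u)$ can be read from $z|_{B_r(u)}$. Choose $z'\in Z$ agreeing
with $z$ on $B_r(v)$, and use its height function, for which $\beta(v,u)=0$.
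Let $x\in B_{r+1}(u)\setminus B_r(v)$. Then $2(u|x)_v\ge j>2\delta$, so
\eqref{four} gives $\beta(v,x)\le2\delta$.

Let $x'$ be the vertex at distance $R+j+1$ from $x$ on a geodesic from $v$ to
$x$. Then $x\in C_{2\delta}(x')$ and $B_R(x')\subset B_r(v)$. Choose $z''\in Z$
agreeing with $z$ on $B_r(x')$. It agrees with $z'$ on $B_R(x')$, and hence at
$x$. Thus $z(x)=z''(x)=z'(x)$, and $z=z'$ on $B_{r+1}(u)$.
\end{proof}

A {\em counter modulo $K$} is a layer equal to $h$ plus a constant, modulo $K$.
Adding it preserves heredity, by Lemma~\ref{lem-layer}. The rows will be the
levels on which the counter vanishes.

\begin{lemma}\label{lem-rows}
For every hereditary subshift there is $q\ge1$ with the following property. If
we add a counter modulo a multiple $K$ of $q$, then every minimal subshift of
the result satisfies {\rm (Z2)}.
\end{lemma}

\begin{proof}
The {\em cone type} of $v$ is the restriction to $C_{2\delta}(v)$ of the
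configuration without its counter, translated by $v^{-1}$. There are finitely
many cone types, and they are locally derivable. If $\beta(v,u)=0$, then
$C_{2\delta}(u)\subset C_{2\delta}(v)$. So the cone type of $v$ and the relative
position of $u$ determine the cone type of $u$.

Call the cone type of $v$ {\em recurrent} if some such $u\ne v$ has the same
cone type. Choose one $u$ for each recurrent cone type, and let $q$ be a common
multiple of the distances $d(v,u)$. A recurrent cone type that appears in a
level then appears again $K$ levels later.

Let $z,\wt z,v,F,H$ be as in (Z2). By Lemma~\ref{lem-cone}(ii),
$F\cup\{v\}\subset C_{2\delta}(p^kv)$ for all large $k$. By the pigeonhole
principle, we can take such a $k$ for which the cone type of $p^kv$ is
recurrent. By minimality, this cone type appears with counter value $-k$ in
arbitrarily early levels of $\wt z$. It therefore appears in every level with
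that counter value, and in particular $k$ levels before $H$. The translation
taking $p^kv$ to this occurrence is as required.
\end{proof}

\subsection{Colours and touching}

\begin{lemma}\label{lem-colour}
There is a hereditary subshift $Z_0$ that satisfies {\rm (Z1)} and has the
following property. For every $D$ there is a locally derivable finite colouring
in which distinct vertices of a level at distance at most $D$ have different
colours.
\end{lemma}

\begin{proof}
Say that a colouring of a level is {\em $D$-proper} if it has the stated
property. Suppose that $\kappa$ is $4\delta$-proper on the $k$th level before
the current one, where $k>D+\delta$. Then
$$
\kappa_k(u)=\bigl(\kappa(p^ku),\,u^{-1}p^k(u)\bigr)
$$
is $D$-proper on the current level. Indeed, if $d(u,u')\le D$, then
$d(p^ku,p^ku')\le4\delta$ by Lemma~\ref{lem-cone}(iii). So
$\kappa_k(u)=\kappa_k(u')$ forces $p^ku=p^ku'$, and then $u=u'$.

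Take $D=4\delta$ and $k=5\delta+1$, and run through the finitely many values of
$\kappa_k$ in a fixed order. Give each vertex with the current value the least
colour in $\{1,\dots,|B_{4\delta}(1)|\}$ not yet used within distance $4\delta$
in its level. This local rule extends $\kappa$ to the current level.

Let $Z_0$ consist of the pairs $(dh,\kappa)$ that are $4\delta$-proper on every
level and obey this rule. It is non-empty: start the rule at earlier and
earlier levels, and pass to a limit. It is hereditary by Lemma~\ref{lem-layer},
and the $\kappa_k$ provide the required colourings.

If $g$ fixes $(dh,\kappa)$ and preserves $h$, then it commutes with $p$. For
large $k$, the vertices $p^k(1)$ and $gp^k(1)=p^k(g)$ lie in one level, are
within $4\delta$ of each other, and have the same colour. Hence $g=1$.
\end{proof}

Let $L$ be given by Lemma~\ref{lem-level}(ii) for $M=4c_0$. For a vertex $v$,
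let $N(v)$ consist of the vertices of the next level that can be reached from
its intersection with $B_{2c_0}(v)$ by at most $L$ jumps of length at most
$c_0$ within that level. This set is non-empty, locally derivable, and
connected by such jumps. If $v$ and $w$ lie in one level and $d(v,w)\le c_0$,
then $N(v)\cap N(w)\ne\emptyset$.

A {\em thread} from $v$ is a sequence $v=v_0,v_1,\dots$ with
$v_{j+1}\in N(v_j)$. Let $N^j(v)$ be the set of all possible $v_j$. By
Lemma~\ref{lem-cone}(iv), all threads from $v$ lie in $C_{c_1}(v)$, for a
constant $c_1$.

Two vertices $v,w$ of a level {\em touch} if there are threads from them with
$\sup_jd(v_j,w_j)<\infty$. This is a variant of the divergence graph of
\cite{CGR}. Every vertex touches itself. Two sets touch if some of their
vertices do. Put $c_2=2c_1+4\delta$.

\begin{lemma}\label{lem-touch}
{\bf (i)} Two vertices $v,w$ touch if and only if $N(v)$ and $N(w)$ touch. In
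that case $d(v,w)\le c_2$.

{\bf (ii)} Each level, and each set $N(v)$, is connected in the touching graph.

{\bf (iii)} Touching is locally derivable. For every $D$ there is $k$ such that
$\dist(N^j(v),N^j(w))>D$ whenever $j\ge k$ and $v,w$ are vertices of a level
that do not touch.
\end{lemma}

\begin{proof}
Part (i) follows from the definition and Lemma~\ref{lem-cone}(iii). Vertices of
a level at distance at most $c_0$ have threads that merge, so they touch. This
gives (ii).

For $d(v,w)>c_2$, part (iii) follows from Lemma~\ref{lem-cone}(iii). For
$d(v,w)\le c_2$, the threads from $v$ and $w$ are determined by $dh$ on a cone
at $v$ with a fixed parameter. By heredity they are determined by a bounded
pattern. So touching is locally derivable, and there are finitely many cases to
consider.

In any one case, suppose that $\dist(N^j(v),N^j(w))\le D$ for infinitely many
$j$. By Lemma~\ref{lem-cone}(iii), there are arbitrarily long initial segments
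of threads from $v$ and $w$ that stay within $c_2$ of each other. By K\"onig's
lemma, $v$ and $w$ touch.
\end{proof}

\subsection{Wires}
A {\em wire system} in a level is a set of vertices, called {\em beads}, on
which the touching graph is a disjoint union of paths. Each path has at least
three vertices, may be infinite, and is given an orientation. The paths are
called {\em wires}.

We describe a local rule producing a wire system in the next level. It is a
local version of the refinement of simple chains by which one constructs arcs
in Peano continua. Use the colouring of Lemma~\ref{lem-colour} with $D=5c_2$.

Given a wire $(v_i)$, start with the connected sets $Q_i=N(v_i)$. By
Lemma~\ref{lem-touch}(i), $Q_i$ touches $Q_{i\pm1}$, and touches none of the
sets of the other beads. Treat the beads one colour at a time, noting that
consecutive beads have different colours. When $v_i$ is treated, replace $Q_i$
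by a shortest path in $Q_i$ from a vertex touching $Q_{i-1}$ to a vertex
touching $Q_{i+1}$. If one of these two sets does not exist, keep a single
vertex touching the other.

Consecutive sets continue to touch throughout. So in the end $Q_i$ is an
induced path, its first vertex is the only one touching $Q_{i-1}$, and its last
vertex is the only one touching $Q_{i+1}$.

These paths are disjoint. Suppose that $w\in Q_i\cap Q_{i+1}$. A wire has at
least three beads, so by symmetry we may assume that $Q_{i+2}$ exists. Since
$w\in Q_i$, it is the first vertex of $Q_{i+1}$, and it does not touch
$Q_{i+2}$. So $Q_{i+1}$ has a second vertex. This vertex touches $w\in Q_i$, a
contradiction.

The concatenation of the $Q_i$ is therefore an induced path, and we obtain a
wire system. We call the vertices of $Q_i$ the {\em offspring} of $v_i$, and
$v_i$ their {\em source}.

Next we add new wires, again one colour at a time. If a vertex $v$ of the
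current colour is at distance greater than $3$ in the touching graph from all
beads present, add a geodesic of length $2$ in that graph starting at $v$. Such
a geodesic exists, since the graph is infinite, connected and locally finite.
Vertices of one colour are at graph distance greater than $5$, so the result is
still a wire system. It is non-empty. The added beads have no source.

Record the beads, with their predecessors, successors and sources, in a new
layer over $Z_0$. Require each level to carry a wire system obtained from the
preceding one by this rule. These conditions are closed. They can be satisfied
by starting with the empty system in earlier and earlier levels and passing to
a limit. By Lemma~\ref{lem-layer}, they define a hereditary subshift. Let $Z_1$
be a minimal subshift of it.

\subsection{Types}
The offspring of a bead are locally derivable, but are not determined by its
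symbol. We obtain a true substitution by enlarging the labels, a device used
for Euclidean tilings in \cite[Sect.\,4]{Sol}.

Put $c=c_1+c_2+2\delta$. For a bead $e$, let $T(e)$ be the union of the cones
$C_c(f)$, where $f$ is $e$ or one of its offspring of any generation. The
{\em type} of $e$ is the restriction of the $Z_1$-configuration to $T(e)$,
translated by $e^{-1}$. Since $T(e)\subset C_{c+c_1}(e)$, there are finitely
many types and they are locally derivable. Since $T(f)\subset T(e)$ for each
offspring $f$, the type of $e$ determines the relative positions, order and
types of its offspring.

Call a bead {\em inner} if it has both a predecessor and a successor. This is
determined by its type, and the offspring of inner beads are inner. The two
neighbours of an inner bead $e$ do not touch. Their offspring of generation $k$
are connected by those of $e$, through jumps of length at most $c_2$. By
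Lemma~\ref{lem-touch}(iii), the number of offspring of $e$ of generation $k$
tends to infinity, uniformly in $e$.

Form the directed graph on the types of inner beads, with an edge from each
type to the types of its offspring. Choose a strongly connected component $\Sk$
that no edge leaves. Call a bead {\em active} if its type is in $\Sk$. The
offspring of active beads are active. By the minimality of $Z_1$, active beads
appear in arbitrarily early levels, and hence in every level. The {\em classes}
of (Z4) are the cyclic classes of $\Sk$.

We add one more layer, recording whether an active bead is {\em joined} to its
successor. The rule is that two consecutive beads are joined if and only if
they have active sources that are equal or joined. Every configuration of $Z_1$
has such an extension, by the usual limit argument. The extensions form a
hereditary subshift $Z_2$.

Let $q$ be given by Lemma~\ref{lem-rows} for $Z_2$. Choose a common multiple $K$
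of $q$ and the period of $\Sk$, large enough for the requirements below. Add to
$Z_2$ a counter modulo $K$, and let $Z$ be a minimal subshift of the result. The
{\em links} are the active beads in rows. The {\em cables} are the maximal
joined paths of links. The {\em children} of a link are its offspring of
generation $K$.

\subsection{Conclusion of the proof}
The subshift $Z$ is of finite type by Lemma~\ref{lem-sft}. It satisfies (Z1) by
Lemma~\ref{lem-colour}, and (Z2) by Lemma~\ref{lem-rows}.

Call an active bead a {\em root} if it has no active source. By the joining
rule, the offspring of a maximal joined path form a maximal joined path, and a
root is joined to nothing. A link without a parent comes from a root, possibly
being that root itself. Its cable is then the finite set of beads of its level
that come from this root. This proves (Z3).

For (Z4), fix a multiple $K_1$ of the period of $\Sk$ so large that each active
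bead has all the types of its class among its offspring of generation $K_1$.
If $K$ is large, each active bead has at least $\ell$ offspring of generation
$K-K_1$, all in its own class. Grouping the children according to these beads
gives the pieces.

It remains to prove (Z5). Call an active bead ancient if it does not come from
a root; for links this agrees with the earlier definition. Let $J$ be the set
of beads in an early row from which the ancient beads of $F$ come. By
Lemma~\ref{lem-touch}(iii), any two beads of $J$ touch once the row is early
enough. Wires are induced paths that do not touch one another, so $|J|\le2$.

The number $|J|$ cannot increase as the row is moved earlier, so we may assume
that it has stabilized. If $|J|=2$, then $J$ consists of consecutive beads with
different parents. These are a last child and a first child, and each is joined
to a sibling on its outer side. So either both are ends or they are joined and
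neither is. In every case, either (a) holds or $J$ is as described in (b).

Consider (b), and let $g=\wt e\,e^{-1}$. Since the types agree, $g$ matches the
$Z_1$-layers on $C_c(e)$. It also matches the counters there. The offspring of
$J$, of all generations, lie in $C_{c_1+c_2}(e)$. So $g$ maps them onto those
of $gJ$, preserving order and sources. If $f$ is a child of a link of $J$, then
$T(f)\subset C_{c+c_1}(f)$. Provided that $2K>c+c_1+2\delta$,
Lemma~\ref{lem-cone}(ii) gives $T(f)\subset C_c(e)$. Hence $g$ preserves the
types of the children, and therefore of all proper descendants.

Finally, we check that $g$ carries $z|_F$ to $\wt z$. The set $F$ contains an
ancient bead, which lies in $C_{c_1+c_2}(e)$. By Lemma~\ref{lem-cone}(ii), any
fixed finite set lies in $C_c(e)$ once the row is early enough. So only the
joining layer on $F$ needs attention.

At a vertex that is not an ancient bead, this layer is determined by the
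$Z_1$-layers on a finite set, which we may assume to lie in $C_c(e)$. An
ancient bead of $F$ comes from $J$, and its image comes from $gJ$. No link of
$J$ or $gJ$ is an end, so both beads are joined to their successors. This
proves (Z5), and with it Proposition~\ref{prop-reduce} and
Theorem~\ref{thm-main}. \qed

\begin{thebibliography}{99}

\bibitem{ABH} N. Aubrun, N. Bitar, and S. Huriot-Tattegrain, Strongly aperiodic
SFTs on generalized Baumslag--Solitar groups, {\em Ergodic Theory Dynam.\
Systems} {\bf 44} (2024); arXiv:2204.11492.

\bibitem{AS} N. Aubrun and M. Schraudner, Tilings of the hyperbolic plane of
substitutive origin as subshifts of finite type on Baumslag--Solitar groups
$BS(1,n)$, {\em C.\ R.\ Math.\ Acad.\ Sci.\ Paris} {\bf 362} (2024).

\bibitem{Bartholdi} L. Bartholdi, The domino problem for hyperbolic groups,
arXiv:2305.06952.

\bibitem{Berger} R. Berger, The undecidability of the domino problem,
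{\em Mem.\ Amer.\ Math.\ Soc.} {\bf 66} (1966).

\bibitem{BM} M. Bestvina and G. Mess, The boundary of negatively curved groups,
{\em J.\ Amer.\ Math.\ Soc.} {\bf 4} (1991), 469--481.

\bibitem{Bowditch} B. H. Bowditch, Connectedness properties of limit sets,
{\em Trans.\ Amer.\ Math.\ Soc.} {\bf 351} (1999), 3673--3686.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric spaces of non-positive
curvature}, Springer, Berlin, 1999.

\bibitem{Cannon} J. W. Cannon, The combinatorial structure of cocompact
discrete hyperbolic groups, {\em Geom.\ Dedicata} {\bf 16} (1984), 123--148.

\bibitem{COT} J. Cassaigne, N. Ollinger, and R. Torres-Avil\'es, A small minimal
aperiodic reversible Turing machine, {\em J.\ Comput.\ System Sci.} {\bf 84}
(2017), 288--301.

\bibitem{Cohen} D. B. Cohen, The large scale geometry of strongly aperiodic
subshifts of finite type, {\em Adv.\ Math.} {\bf 308} (2017), 599--626.

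\bibitem{CG} D. B. Cohen and C. Goodman-Strauss, Strongly aperiodic subshifts on
surface groups, {\em Groups Geom.\ Dyn.} {\bf 11} (2017), 1041--1059.

\bibitem{CGR} D. B. Cohen, C. Goodman-Strauss, and Y. Rieck, Strongly aperiodic
subshifts of finite type on hyperbolic groups, {\em Ergodic Theory Dynam.\
Systems} {\bf 42} (2022); arXiv:1706.01387.

\bibitem{CP} M. Coornaert and A. Papadopoulos, {\em Symbolic dynamics and
hyperbolic groups}, Lecture Notes in Math.\ {\bf 1539}, Springer, Berlin, 1993.

\bibitem{DR} B. Durand and A. Romashchenko, The expressiveness of quasiperiodic
and minimal shifts of finite type, {\em Ergodic Theory Dynam.\ Systems}
{\bf 41} (2021), 1086--1138.

\bibitem{GS} C. Goodman-Strauss, A hierarchical strongly aperiodic set of tiles
in the hyperbolic plane, {\em Theoret.\ Comput.\ Sci.} {\bf 411} (2010),
1085--1093.

\bibitem{Gromov} M. Gromov, Hyperbolic groups, in {\em Essays in group theory},
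Springer, New York, 1987, pp.\ 75--263.

\bibitem{HR} G. C. Hruska and K. Ruane, Hyperbolic groups and local
connectivity, arXiv:2308.14964.

\bibitem{Kari} J. Kari, The tiling problem revisited, in {\em Machines,
computations, and universality}, Lecture Notes in Comput.\ Sci.\ {\bf 4664},
Springer, Berlin, 2007, pp.\ 72--79.

\bibitem{Sol} B. Solomyak, Pseudo-self-affine tilings in $\mathbb R^d$,
{\em J.\ Math.\ Sci.\ (N.Y.)} {\bf 140} (2007), 452--460.

\bibitem{Swarup} G. A. Swarup, On the cut point conjecture, {\em Electron.\
Res.\ Announc.\ Amer.\ Math.\ Soc.} {\bf 2} (1996), 98--100.

\end{thebibliography}

\end{document}
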